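\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\def\ve{\varepsilon}
\def\lap{\lessapprox}
\def\one{\mathbf 1}
\newtheorem{Thm}{Theorem}
\newtheorem{Aux}{Theorem}
\renewcommand{\theAux}{\Alph{Aux}}
\newtheorem{Lem}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Small prime solutions of linear equations.\\
Baker's constant and Linnik's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The first bound for a prime solution of a ternary linear equation in terms of its coefficients was given, in a special case, by Baker \cite{Bak} in 1967. The general problem concerns the equation
\begin{equation}\label{eq}
a_1p_1+\dots+a_sp_s=b
\end{equation}
with non-zero integers $a_j$. Let $A=\max(2,|a_1|,\dots,|a_s|)$, and let $d_j$ be the greatest common divisor of the $a_i$ with $i\ne j$. We call \eqref{eq} \emph{admissible} if it satisfies the local conditions
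\begin{equation}\label{adm}
(a_1,\dots,a_s)=1,\qquad b\equiv a_1+\dots+a_s \pmod 2,\qquad (b,d_1\cdots d_s)=1 .
\end{equation}
For $s\ge3$ let $\mathcal B_s$ be the infimum of the numbers $B$ for which, with some $C=C(s,B)$, every admissible equation has the following two properties.

\smallskip
(i) If the $a_j$ are not all of the same sign, there is a solution in primes with $\max|a_j|p_j\le C(|b|+A^B)$.

(ii) If the $a_j$ are positive and $b\ge CA^B$, there is a solution in primes.

\smallskip
The number $\mathcal B_3$ is called Baker's constant. M.~C.~Liu and Tsang \cite{LT} proved in 1989 that it is finite. The first numerical bound, $4190$, is due to Choi \cite{Cho}. It was reduced to $45$ by M.~C.~Liu and Wang \cite{LW} in 1998 and to $38$ by H.~Z.~Li \cite{Li} in 2001. The best estimate so far,
\begin{equation}
\mathcal B_3\le 25,
\end{equation}
was obtained by Ching and Tsang \cite{CT} in 2017. On the Generalized Riemann Hypothesis (GRH), Choi, Liu and Tsang \cite{CLT} reached the exponent $4+\ve$ for the size of the primes. Pairwise coprime coefficients, for which no variable is forced into a residue class, were treated separately by J.~Y.~Liu and Tsang \cite{JT} and by Choi and Kumchev \cite{CK}.

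We prove the following bound, with no coprimality condition beyond \eqref{adm}.

\begin{Thm}\label{t1}
We have $\mathcal B_s\le 10/3$ for every $s\ge3$.
\end{Thm}

Baker's problem contains Linnik's problem on the least prime in a progression. Theorem~\ref{t1} comes from a reduction in the opposite direction which loses nothing in the exponent. Call $L$ a \emph{Linnik exponent} if for every $\ve>0$
\begin{equation}\label{lin}
\pi(2x;q,r)-\pi(x;q,r)\gg_\ve\frac{x}{\varphi(q)\log x}
\end{equation}
whenever $(r,q)=1$ and $x\ge\max(x_0(\ve),q^{L+\ve})$.

\begin{Thm}\label{t2}
Let $s\ge3$. If $L\ge2$ is a Linnik exponent, then
\begin{equation}
\mathcal B_s\le L+1 .
\end{equation}
Conversely, every reduced class mod $q$ contains a prime $p\ll_{s,\ve} q^{\mathcal B_s-1+\ve}$.
\end{Thm}

The two results quoted in Section~2 show that $7/3$ is a Linnik exponent. By the converse, which is elementary, any improvement of Theorem~\ref{t1} would take Linnik's constant below $7/3$. On GRH one may choose $L=2$, and we obtain $\mathcal B_s\le3$.

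\section{Notation. The role of the common divisors}

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to the nearest integer. The letters $p$ and $\varpi$ denote primes. We fix $0<\ve<1/2$. Implied constants may depend on $\ve$, $s$ and $L$, and the parameters $P$ and $X$ are large in terms of these. The relation $F\lap G$ means that $F\ll_\nu P^\nu G$ for every $\nu>0$.

We need two recent theorems on Dirichlet $L$-functions. The first is the quasi-Riemann hypothesis, proved by OpenAI \cite{OAI}.

\begin{Aux}\label{A}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{Aux}

By the explicit formula (\cite{Dav}, Chs.~19--20) it follows that
\begin{equation}\label{psi}
\sum_{n\le x}\Lambda(n)\chi(n)=\one_{\chi=\chi_0}\,x+O\bigl(x^{7/8}\log^2(qx)\bigr)
\end{equation}
for all $\chi$ mod $q$ and $x\ge2$. The second theorem is due to Chen, Gupta and Li \cite{CGL}. Here $N(\sigma,T,\chi)$ counts the zeros $\beta+i\gamma$ with $\beta\ge\sigma$, $|\gamma|\le T$.

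\begin{Aux}\label{B}
For $1/2\le\sigma\le1$, $T\ge2$ and $\nu>0$ we have
\[
\sum_{\chi\bmod q}N(\sigma,T,\chi)\ll_\nu (qT)^{7(1-\sigma)/3+\nu}.
\]
\end{Aux}

\noindent{\bf Remark.} Both are quoted from preprints. Theorem~\ref{B} is used only to pass from Theorem~\ref{t2} to Theorem~\ref{t1}. With Huxley's exponent $12/5$ \cite{Hux} in place of $7/3$ we would get $\mathcal B_s\le17/5$.

\medskip
Let \eqref{eq} be admissible. We call an integer $n$ \emph{good} if $d_1\mid b-a_1n$ and the equation in $s-1$ variables
\begin{equation}\label{red}
e_2p_2+\dots+e_sp_s=b_n,\qquad e_j=\frac{a_j}{d_1},\quad b_n=\frac{b-a_1n}{d_1},
\end{equation}
is admissible. For $s=3$ the latter means that $(b_n,e_2e_3)=1$ and $2\mid b_ne_2e_3$.

Let now $s=3$. The $d_j$ are pairwise coprime, and
\[
a_1=d_2d_3c_1,\qquad a_2=d_1d_3c_2,\qquad a_3=d_1d_2c_3
\]
with pairwise coprime integers $c_j$. Fix an integer solution $(r_1,r_2,r_3)$ of \eqref{eq}. By \eqref{adm} we have $(r_j,d_j)=1$, and all integer solutions are given by
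\begin{equation}\label{par}
n_j=r_j+d_jm_j,\qquad c_1m_1+c_2m_2+c_3m_3=0 .
\end{equation}
If the variables are numbered so that $d_1\ge d_2\ge d_3$, then
\begin{equation}\label{size}
d_3^2|c_1|\le A,\qquad d_3^2|c_2|\le A,\qquad d_2^2|c_3|\le A .
\end{equation}
These inequalities will let us handle $p_2$ and $p_3$ as soon as they exceed $A^{2+\ve}$. The estimate \eqref{lin} is needed only for $p_1$.

\section{Methods}

We attach an arbitrary weight to $p_1$ and replace $p_3$, then $p_2$, by a truncated Ramanujan expansion of the kind used by Heath-Brown \cite{Hea}. Summation over the other two variables produces test functions $e(\theta n)u(n)v(n)$, where nothing is known about $u$ and $v$ except their periods. The product of the periods may be almost as large as the range of $n$, so we cannot work in one residue class at a time.

In a Type II sum we remove $v$ by van der Corput shifts through multiples of its period. After a change of variable what remains is a Type I sum, to which Lemma~\ref{l1} applies. It follows that the sum is small unless $\theta$ is close to a suitable rational and $u$ correlates with a Dirichlet character. Characters are then treated by Theorem~\ref{A}. The plan of showing that only characters obstruct a Type II estimate appears, for polynomial phases in short intervals, in the work of Matom\"aki and Shao \cite{MS}.

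Two further devices are borrowed. Lemma~\ref{l3} uses a variant of the identity in Gallagher's proof of Bombieri's theorem \cite{Gal}. In Lemma~\ref{l4} an unknown function is replaced by a dual function, as in the work of Peluse and Prendiville \cite{PP}.

\section{Auxiliary results}

For squarefree $k$ put
\[
g_k(n)=\prod_{p\mid k}\frac{1-p\one_{p\mid n}}{p-1}
=\frac{\mu(k)}{\varphi(k)}\sum_{\substack{j\bmod k\\(j,k)=1}}e\Bigl(\frac{jn}k\Bigr).
\]
Let $\mathcal Q(q,R)$ be the set of squarefree $k$ with $k/(k,q)\le R$. Our approximation to $\Lambda$ is
\begin{equation}\label{model}
\Lambda_{q,R}(n)=\sum_{k\in\mathcal Q(q,R)}g_k(n)
=\frac{q}{\varphi(q)}\one_{(n,q)=1}\sum_{\substack{k\le R\\(k,q)=1}}\mu^2(k)g_k(n).
\end{equation}
We shall always have $qR\le P$. Then $|\mathcal Q(q,R)|\lap R$, and each $g_k$ is a combination of the functions $\one_{h\mid n}$, $h\mid k$, whose coefficients have total modulus $\lap1$. Moreover
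\begin{equation}\label{div}
\Lambda_{q,R}(n)=\one_{(n,q)=1}\sum_{h\mid n,\ h\le R}\lambda_h,\qquad \lambda_h\lap1 .
\end{equation}
In particular $\Lambda_{q,R}(n)\lap1$ for $1\le n\le P$.

\begin{Aux}\label{C}
Let $c,c',d$ be positive integers and $r$ an integer with
\begin{equation}\label{hyp}
(c,c')=1,\qquad (r,d)=1,\qquad d^2\max(c,c')\le P^{1/2-\ve}.
\end{equation}
Put $a=dc$, $a'=dc'$, $q=aa'$. Let $u$ and $v$ be functions on the class $r$ mod $d$, with periods $a$ and $a'$, and with mean squares $\|u\|_2^2$ and $\|v\|_2^2$ over that class. Then for real $\theta$, $0\le y\le P$ and $1\le R\le P^{\ve/10^5}$ we have
\begin{equation}\label{main}
\sum_{\substack{n\le y\\ n\equiv r\ (d)}}\bigl(\Lambda(n)-\Lambda_{q,R}(n)\bigr)e(\theta n)u(n)v(n)
\lap\frac{P}{d}\,R^{-1/48}\,\|u\|_2\|v\|_2 .
\end{equation}
\end{Aux}

For $c=c'=1$ this concerns the exponential sum over primes in a progression, studied by Balog and Perelli \cite{BP}. From Theorem~\ref{C} we deduce that almost every good value of the first variable can be completed by two primes.

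\begin{Aux}\label{D}
Let $s=3$, let \eqref{eq} be admissible, and let $d_1\ge d_2\ge d_3$. Suppose that
\[
X\ge A^{3+\ve},\qquad |b|\le5X,\qquad X\le|a_j|P_j\le4X\quad(j=1,2).
\]
Put $I_j=(P_j,2P_j]$ and suppose that $(b-a_1x_1-a_2x_2)/a_3>0$ on $I_1\times I_2$. Let $\mathcal N$ be the set of good $n\in I_1$ for which \eqref{red} has no solution in primes with $p_2\in I_2$. Then
\[
|\mathcal N|\ll X^{-\delta}P_1/d_1\qquad\text{for some }\delta=\delta(\ve)>0 .
\]
\end{Aux}

\begin{Aux}\label{E}
Let $s\ge3$, let \eqref{eq} be admissible, and let $L\ge2$ be a Linnik exponent. If $x\ge\max(A,d_1^{L+\ve})$, then $(x,2x]$ contains at least $x^{1-o(1)}/d_1$ good primes as $x\to\infty$, uniformly in the equation.
\end{Aux}

\section{Sums of Type I and Type II}

\begin{Lem}\label{l1}
Let $d\mid\ell$. Let $w$ have period $\ell$, satisfy $|w|\le1$, and vanish outside one class mod $d$. Let $K,Z\ge1$ and $T\ge2$ satisfy
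\begin{equation}\label{h1}
Z^2\ell\le T,\qquad Z^2d\ell K^2\le T^2 .
\end{equation}
For intervals $J_k$ containing at most $T/k$ integers put
\[
\Sigma=\sum_{k\le K,\ (k,\ell)=1}\Bigl|\sum_{m\in J_k}w(km)e(\theta km)\Bigr| .
\]

{\rm(i)} If $|\theta-j/(h\ell)|\ge Z/T$ for all integers $j$ and $1\le h\le Z$, then
\[
\Sigma\ll Td^{-1}Z^{-1/2}\log^3T .
\]

{\rm(ii)} If $\theta=0$ and $w$ has mean value $w_0$, then
\[
\Sigma\ll T\bigl(d^{-1}Z^{-1/2}+|w_0|\bigr)\log^3T .
\]
\end{Lem}

\begin{proof}
Write $w(n)=\sum_{\xi\bmod\ell}w_\xi e(\xi n/\ell)$. We have $|w_\xi|\le1/d$ and $\sum|w_\xi|^2\le1/d$. Since $|w_\xi|$ has period $\ell/d$, it follows that
\begin{equation}\label{pars}
\sum_{\xi\bmod\ell/d}|w_\xi|^2\le d^{-2}.
\end{equation}
Put $\alpha_\xi=\theta+\xi/\ell$ and $\omega(x)=\min(1,1/(T\|x\|))$. The sum of $e(km\alpha_\xi)$ over $J_k$ has modulus at most $(T/k)\,\omega(\alpha_\xi-j/k)$ for a suitable $j$. Reducing $j/k$ to lowest terms we get
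\begin{equation}\label{far}
\Sigma\ll T\log T\sum_{\substack{h\le K\\(h,\ell)=1}}\frac1h
\sum_{\substack{j\bmod h\\(j,h)=1}}\ \sum_{\xi\bmod\ell}|w_\xi|\,\omega\Bigl(\alpha_\xi-\frac jh\Bigr).
\end{equation}
For fixed $h$ the numbers $\xi/\ell-j/h$ are distinct multiples of $1/(h\ell)$ mod $1$.

Let $Z\le H\le K$ and $\lambda\ge1$. Consider the triples $(h,j,\xi)$ with $H<h\le2H$ and $\|\alpha_\xi-j/h\|\le\lambda/T$. Their number is $\ll H(1+\lambda H\ell/T)$. Since $(h,d)=1$, the points $j/h-i/d$, $0\le i<d$, are distinct mod $1$ and are $1/(4dH^2)$-spaced. So each class of $\xi$ mod $\ell/d$ occurs in $\ll1+\lambda dH^2/T$ triples. By Cauchy's inequality and \eqref{pars}, the sum of $|w_\xi|/(\lambda h)$ over the triples is
\[
\ll\frac1{\lambda d}\Bigl(1+\frac{\lambda dH^2}T\Bigr)^{1/2}\Bigl(\frac1H+\frac{\lambda\ell}T\Bigr)^{1/2}
\le\frac1d\Bigl(\frac1Z+\frac\ell T+\frac{dK}T+\frac{d\ell K^2}{T^2}\Bigr)^{1/2}.
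\]
This is $\ll d^{-1}Z^{-1/2}$, by \eqref{h1} and $d\le\ell$. Summing over dyadic $H$ and dyadic $\lambda\le T$ disposes of the terms $h>Z$ in \eqref{far}.

For $h\le Z$ the terms with $\|\alpha_\xi-j/h\|\ge1/(2h\ell)$ contribute altogether $\ll Z\ell(dT)^{-1}\log T\le(dZ)^{-1}\log T$ to the triple sum. At most one term remains for each $h$. In case (i) it has $|w_\xi|\omega\le1/(dZ)$. In case (ii) it satisfies $\xi/\ell\equiv j/h$ mod $1$, which forces $h=1$ and $\xi=0$.
\end{proof}

From here to the end of Section~6 we assume \eqref{hyp}. Thus
\begin{equation}\label{cons}
(a,a')=d\le P^{1/4},\qquad \max(da,da')\le P^{1/2-\ve},\qquad d^2q\le P^{1-2\ve}.
\end{equation}
Let $\mathcal U$ be the set of functions of period $a$, bounded by $1$ in modulus, which vanish unless $n\equiv r\pmod d$ and $(n,a)=1$. Define $\mathcal V$ in the same way with $a'$. Every $u\in\mathcal U$ has an expansion $u=\sum_{\chi\bmod a}\hat u(\chi)\chi$, where
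\[
|\hat u(\chi)|\le1/\varphi(d),\qquad\sum_\chi|\hat u(\chi)|^2\le1/\varphi(d).
\]
The same holds for $\mathcal V$. We call $u$ \emph{$Z$-flat} if $|\hat u(\chi)|\le1/(Z\varphi(d))$ for all $\chi$.

\begin{Lem}\label{l2}
Let $u\in\mathcal U$, $v\in\mathcal V$, $1\le Z\le P^{\ve/4}$, and let $\chi^*$ be a character mod $q$. Put $F(n)=\chi^*(n)e(\theta n)u(n)v(n)$. Suppose that either

{\rm(i)} $|\theta-j/(\kappa q)|\ge Z^2/P$ for all integers $j$ and $1\le\kappa\le Z^2$, or

{\rm(ii)} $\theta=0$ and $u$ is $Z$-flat.

\noindent Then
\begin{gather}
\sum_{k\le P^{1/2}}\max_{y\le P}\Bigl|\sum_{m\le y/k}F(km)\Bigr|\lap\frac Pd\,Z^{-1/2},\label{tI}\\
\max_{y\le P}\Bigl|\sum_{n\le y}\Lambda(n)F(n)\Bigr|\lap\frac Pd\,Z^{-1/8}.\label{tL}
\end{gather}
In case {\rm(ii)} the mean value of $F$ has modulus at most $1/(Z\varphi(d))$.
\end{Lem}

\begin{proof}
There are at most $\varphi(d)$ pairs $\chi$ mod $a$, $\chi'$ mod $a'$ for which $\chi^*\chi\chi'$ is principal. This proves the last assertion. Then \eqref{tI} follows from Lemma~\ref{l1} with $\ell=q$, $T=P$, $K=P^{1/2}$, since $F(km)=0$ for $(k,q)>1$.

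We apply Vaughan's identity (\cite{Dav}, Ch.~24) with both parameters equal to $P^{1/4}$. The Type I sums are covered by \eqref{tI} and partial summation. It remains to show that
\[
S=\sum_{M<m\le2M}\ \sum_{n\le y/m}\alpha_m\beta_nF(mn)\lap\frac Pd\,Z^{-1/8}
\]
for $P^{1/4}\le M\le P^{1/2}$ and $|\alpha_m|,|\beta_n|\le1$. We absorb $\chi^*$ into the coefficients and set
\[
N=P/M,\qquad K=\lfloor N/(a'Z)\rfloor .
\]
By \eqref{cons} we have $M\ge d$, $N\ge a$, $K\ge Z$ and $2MK\ge P/(a'Z)$.

Cauchy's inequality gives $|S|^2\le N\sum_{m,m'}|C(m,m')|$, where
\begin{gather*}
C(m,m')=\sum_{n\le y/\max(m,m')}v(mn)\overline{v(m'n)}\,G(n),\\
G(n)=e(\theta(m-m')n)\,u(mn)\overline{u(m'n)} .
\end{gather*}
Here $G(n)=0$ unless $m\equiv m'$ and $mn\equiv r\pmod d$. Replacing $n$ by $n+a'h$, $1\le h\le K$, in the summand does not affect the factors $v$, and changes the sum by $O(a'K/d)$. Also $|\sum_hG(n+a'h)|$ has period $a$. Hence
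\begin{equation}\label{vdc}
C(m,m')\ll\frac N{aK}\sum_{n\bmod a}\Bigl|\sum_{h\le K}G(n+a'h)\Bigr|+\frac N{dZ}.
\end{equation}
Only $O(M^2/d)$ pairs $(m,m')$ and $O(aM^2/d^2)$ triples $(m,m',n)$ contribute. Further,
\begin{equation}\label{sq}
\sum_{m,m'}\sum_{n\bmod a}\Bigl|\sum_{h\le K}G(n+a'h)\Bigr|^2
=\sum_{|k|<K}(K-|k|)\sum_{n\bmod a}|B(k,n)|^2,
\end{equation}
where
\[
B(k,n)=\sum_{M<m\le2M}e(\theta a'km)\,u\bigl(m(n+a'k)\bigr)\overline{u(mn)}\ll M/d .
\]
The values $k$ and $-k$ contribute equally to \eqref{sq}. So \eqref{vdc}, \eqref{sq} and Cauchy's inequality give
\begin{equation}\label{S4}
|S|^4\ll\Bigl(\frac Pd\Bigr)^4\Bigl(\frac1Z+\Delta\Bigr),\qquad
\Delta=\frac d{aMK}\sum_{k=1}^K\sum_{n\bmod a}|B(k,n)| .
\end{equation}
We have to show that $\Delta\lap Z^{-1/2}$.

Write $k=gk'$, where $(k',a)=1$ and every prime factor of $g$ divides $a$. The terms with $g>Z$ contribute to $\Delta$
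\[
\ll\sum_{g>Z}\frac1g\le Z^{-1/2}\prod_{p\mid a}(1-p^{-1/2})^{-1}\lap Z^{-1/2}.
\]
For $g\le Z$ we substitute $n\equiv k'z\pmod a$. Then
\[
B(gk',k'z)=\sum_{M<m\le2M}e(\theta a'g\,k'm)\,w_{g,z}(k'm),
\]
where
\[
w_{g,z}(t)=u\bigl(t(z+a'g)\bigr)\overline{u(tz)} .
\]
This function does not depend on $k'$, has period $a$, and vanishes outside one class mod $d$. We apply Lemma~\ref{l1} to it, with $a$, $\theta a'g$, $K/g$ in place of $\ell$, $\theta$, $K$, and with
\[
T=2MK/g\ge P/(a'gZ).
\]
The conditions \eqref{h1} follow from $Z^4q\le P$ and $Z^2da\le M^2$. In case (i) we have, for $h\le Z$,
\[
\Bigl|\theta a'g-\frac j{ha}\Bigr|=a'g\Bigl|\theta-\frac j{ghq}\Bigr|\ge\frac{a'gZ^2}P\ge\frac ZT .
\]
Thus $g$ contributes $\lap Z^{-1/2}/g$ to $\Delta$.

In case (ii) we also need the mean value of $w_{g,z}$. It vanishes unless $z$ and $z+a'g$ are coprime to $a$, and then it equals
\[
\frac{\varphi(a)}a\sum_{\chi\bmod a}|\hat u(\chi)|^2\chi(\gamma),\qquad\gamma\equiv1+a'gz^{-1}\pmod a .
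\]
Each $\gamma$ arises from at most $(a'g,a)\le dg$ classes $z$. By Cauchy's inequality and orthogonality, the moduli of these mean values have sum at most
\[
\Bigl(a\,dg\,\varphi(a)\sum_\chi|\hat u(\chi)|^4\Bigr)^{1/2}
\le\frac{a(dg)^{1/2}}{Z\varphi(d)^{3/2}}\lap\frac ad\,Z^{-1/2}.
\]
So $g$ again contributes $\lap Z^{-1/2}/g$. Summation over $g\le Z$ finishes the proof.
\end{proof}

\section{Proof of Theorem C}

We first treat a single character, then a character multiplied by $uv$.

\begin{Lem}\label{l3}
For every $\chi$ mod $q$ and $0\le y\le P$ we have
\[
\sum_{\substack{n\le y\\n\equiv r\ (d)}}\Lambda(n)\chi(n)
-\frac y{\varphi(q)}\sum_{\substack{t\bmod q\\t\equiv r\ (d)}}\chi(t)\lap\frac{P^{1-\ve/40}}d .
\]
\end{Lem}

\begin{proof}
Put $U=P^\ve$, $V=P^{\ve/40}$, $Y=P/V$. The case $y\le Y$ is trivial. Otherwise we replace the cutoff by a smooth weight $f$, equal to $1$ on $[Y,y]$, supported in $[Y/2,y+Y]$, and with $f^{(j)}\ll_jY^{-j}$. This costs $\lap Y/d$. The Mellin transform satisfies
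\[
\tilde f(z)\ll P^{\operatorname{Re}z}V^4|z|^{-4}\qquad(1/2\le\operatorname{Re}z\le2).
\]
We detect the class $r$ by the characters $\psi$ mod $d$. A principal character among the $\xi=\chi\psi$ produces the main term, by \eqref{psi}. It is therefore enough to prove that
\begin{equation}\label{tw}
\sum_{\psi:\ \xi\ne\chi_0}\Bigl|\sum_n\Lambda(n)\xi(n)f(n)\Bigr|\lap P^{1-\ve/40}.
\end{equation}

In this proof $L$ stands for $L(z,\xi)$. Put
\[
D=\sum_{n\le U}\frac{\Lambda(n)\xi(n)}{n^z},\qquad
M=\sum_{n\le d}\frac{\mu(n)\xi(n)}{n^z},\qquad G=-\frac{L'}L-D .
\]
Then
\[
-\frac{L'}L=G(1-LM)^2+H,\qquad H=D-(L'+LD)M(2-LM).
\]
On the line $\operatorname{Re}z=\sigma_0=1+1/\log P$ we have $G\lap|z|U^{-1/8}$, by \eqref{psi}. The coefficients of $1-LM$ vanish for $n\le d$ and are bounded by the divisor function $\tau(n)$. Hence on this line
\[
\sum_\psi|1-LM|^2\le\varphi(d)\sum_{t\bmod d}\Bigl(\sum_{\substack{n>d\\n\equiv t\ (d)}}\frac{\tau(n)}{n^{\sigma_0}}\Bigr)^2
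\le\zeta(\sigma_0)\sum_n\frac{\tau^2(n)}{n^{\sigma_0}}\lap1 .
\]
So by Mellin inversion $G(1-LM)^2$ contributes $\lap PV^4U^{-1/8}=P^{1-\ve/40}$ to \eqref{tw}.

The function $H$ is entire, and we integrate it on $\operatorname{Re}z=1/2$. There $D\ll U^{1/2}$ and $\sum_\psi|M|^2\lap d$, while $L,L'\lap|z|q^{1/4}$ by the P\'olya--Vinogradov inequality. Thus $\sum_\psi|H|\lap|z|^2U^{1/2}q^{1/2}d$. By \eqref{cons} the contribution of $H$ is $\lap P^{1-\ve}V^4U^{1/2}$, which is smaller.
\end{proof}

\begin{Lem}\label{l4}
For every $\chi^*$ mod $q$, $u\in\mathcal U$, $v\in\mathcal V$ and $0\le y\le P$ we have
\[
\sum_{n\le y}\Lambda(n)(\chi^*uv)(n)-\frac y{\varphi(q)}\sum_{t\bmod q}(\chi^*uv)(t)\lap\frac{P^{1-\ve/16000}}d .
\]
\end{Lem}

\begin{proof}
Let $\mathcal E(u,v)$ be the left-hand side divided by $3P(\log P)/\varphi(d)$. For fixed $v$ we can write
\[
\mathcal E(u,v)=\frac{\varphi(d)}{\varphi(a)}\sum_xu(x)\overline{u^*(x)},
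\]
where $x$ runs over the $\varphi(a)/\varphi(d)$ reduced classes mod $a$ with $x\equiv r\pmod d$. Trivial estimation of a single class gives $|u^*|\le1$, so $u^*\in\mathcal U$. If $\one_r$ is the indicator function of the class $r$ mod $d$, then
\[
|\mathcal E(u,v)|^2\le\mathcal E(u^*,v),\qquad
\varphi(d)\,|\widehat{u^*}(\chi)|=|\mathcal E(\chi\one_r,v)| .
\]
Applying Lemma~\ref{l2}(ii) to $u^*$ we obtain, for $1\le Z\le P^{\ve/4}$,
\begin{equation}\label{dual}
\max_{\chi\bmod a}|\mathcal E(\chi\one_r,v)|\le\frac1Z
\quad\Longrightarrow\quad
\sup_{u\in\mathcal U}|\mathcal E(u,v)|\lap Z^{-1/16}.
\end{equation}
If $v=\chi'\one_r$ with $\chi'$ mod $a'$, Lemma~\ref{l3} permits $Z=P^{\ve/50}$. Hence $\mathcal E(u,\chi'\one_r)\lap P^{-\ve/800}$ for all $u$ and $\chi'$. Our hypotheses are symmetric in $a$ and $a'$. We may therefore use \eqref{dual} once more, with the roles of $u$ and $v$ exchanged and $Z=P^{\ve/1000}$.
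\end{proof}

\begin{Lem}\label{l5}
For every integer $j$ there are $\chi^*$ mod $q$, $u_1\in\mathcal U$ and $v_1\in\mathcal V$ such that $e(jn/q)=(\chi^*u_1v_1)(n)$ whenever $n\equiv r\pmod d$ and $(n,q)=1$.
\end{Lem}

\begin{proof}
For $p\mid q$ let $p^\alpha\,\|\,d$ and $p^\beta\,\|\,dcc'$. Then $\beta\ge\max(\alpha,1)$, and $e(jn/q)$ is a product of factors $e(j_pn/p^{\alpha+\beta})$. The map
\[
1+p^\beta x\longmapsto e(j_prx/p^\alpha)
\]
is a character of a subgroup of the units mod $p^{\alpha+\beta}$. Extend it to a Dirichlet character $\chi_p$. On the units $n\equiv r\pmod{p^\alpha}$ the function $e(j_pn/p^{\alpha+\beta})\overline{\chi_p}(n)$ is invariant under this subgroup, so it depends only on $n$ mod $p^\beta$. As $p^\beta$ divides $a$ or $a'$, we can take $\chi^*=\prod\chi_p$.
\end{proof}

We turn to Theorem~\ref{C}. Suppose first that $|u|,|v|\le1$. We claim that the sum in \eqref{main} is
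\begin{equation}\label{bdd}
\lap Pd^{-1}R^{-1/16}.
\end{equation}
The terms with $(n,q)>1$ contribute $O(\log^2P)$, so we may assume that $u\in\mathcal U$ and $v\in\mathcal V$. If $\theta$ satisfies condition (i) of Lemma~\ref{l2} with $Z=R^{1/2}$, then \eqref{bdd} follows from \eqref{tL}, \eqref{tI} and \eqref{div}.

Otherwise $|\theta-j/(\kappa q)|<R/P$ for some $j$ and some $\kappa\le R$. By partial summation we may take $\theta=j/(\kappa q)$, at the cost of a factor $O(R)$. Then $F(n)=e(\theta n)u(n)v(n)$ has period $q'=\kappa^2q$. We split the class $r$ mod $d$ into $\kappa$ classes mod $\kappa d$. Replacing $d$ by $\kappa d$ turns $q$ into $q'$, and \eqref{hyp} holds with $\ve/2$ for each reduced class. The other classes contribute $O(\log^2P)$ to the sum with $\Lambda$. Lemmas~\ref{l4} and \ref{l5} give
\begin{equation}\label{maj}
\sum_{n\le y}\Lambda(n)F(n)-\frac y{\varphi(q')}\sum_{\substack{t\bmod q'\\(t,q')=1}}F(t)\lap\frac{P^{1-\ve/32000}}d .
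\end{equation}
The mean of $g_k$ over a class $t$ mod $q'$ is $g_k(t)$ if $k\mid q'$, and $0$ otherwise. Since $\kappa\le R$, every squarefree divisor of $q'$ lies in $\mathcal Q(q,R)$. Therefore
\[
\sum_{\substack{n\le y\\n\equiv t\ (q')}}\Lambda_{q,R}(n)-\frac y{\varphi(q')}\one_{(t,q')=1}\lap R .
\]
We sum this against $F(t)$ over $q'/d\le R^2P^{1-2\ve}/d$ classes, and find that \eqref{maj} also holds with $\Lambda_{q,R}$ in place of $\Lambda$. As $R^2\le P^{\ve/32000}$, the claim \eqref{bdd} follows.

In general we normalize $\|u\|_2=\|v\|_2=1$ and put $\Theta=R^{1/48}$. By \eqref{bdd} the terms with $|u|,|v|\le\Theta$ contribute $\lap Pd^{-1}\Theta^2R^{-1/16}=P/(d\Theta)$. As functions of $(n-r)/d$, $u$ and $v$ have the coprime periods $c$ and $c'$, where $cc'\le P/d$. So the sum of $|uv|$ over the terms with $|u|>\Theta$ is $\ll P/d$ times the product of the means of $|u|\one_{|u|>\Theta}$ and $|v|$. This is $\ll P/(d\Theta)$, and likewise for $|v|>\Theta$. Since $\Lambda-\Lambda_{q,R}\lap1$, Theorem~\ref{C} is proved.

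\section{Proof of Theorems D and E}

We begin with Theorem~\ref{D}. Since $P_1/d_1\ge X^{1/3}$, we may delete from $\mathcal N$ the possible element with $b_n=0$. Put
\[
Y=\frac X{d_1d_2d_3},\qquad C=|c_1c_2c_3|,\qquad\Omega=\frac{Y^2}C ,
\]
and
\[
\Sigma(F_2,F_3)=\sum_{\substack{n_1\in\mathcal N,\ n_2\in I_2\\a_1n_1+a_2n_2+a_3n_3=b}}F_2(n_2)F_3(n_3).
\]
In this sum $1\le n_j\le30X/|a_j|$ for $j=1,2,3$. So the variable $m_j$ of \eqref{par} lies in an interval of length $O(Y/|c_j|)$. Also $Y\ge C$, because $X\ge A^3$.

We shall apply Theorem~\ref{C} to $n_j$, $j=2,3$, with $P=30X/|a_j|$ and with $\ve/5$ in place of $\ve$. We have
\[
P/d_j=30Y/|c_j|,\qquad X^{2/3}\le P\le30X,\qquad A\le P^{1/(2+\ve)}\le P^{1/2-\ve/5}.
\]
By \eqref{size}, the condition \eqref{hyp} holds for $n_3$ with $(d,c,c')=(d_3,|c_2|,|c_1|)$, and for $n_2$ with $(d,c,c')=(d_2,|c_3|,1)$. Let $\Lambda_3$ and $\Lambda_2$ be the corresponding functions \eqref{model}, formed with
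\[
R_2=X^{\ve/10^6},\qquad R_3=R_2^{1/100}.
\]

\medskip\noindent{\it Step 1. Prime powers.}
By the definition of $\mathcal N$, in every non-zero term of $\Sigma(\Lambda,\Lambda)$ one of $n_2,n_3$ is a proper prime power. Such an $n_j$ takes $O(P^{1/2})$ values, and each value occurs in $O(\Omega d_j/P)$ terms. As $d_j\le P^{1/4}$,
\begin{equation}\label{s1}
\Sigma(\Lambda,\Lambda)\lap\Omega X^{-1/6}.
\end{equation}

\medskip\noindent{\it Step 2. The third variable.}
Put $G_1(m_1)=\one_{\mathcal N}(n_1)$ and $G_2(m_2)=\Lambda(n_2)\one_{I_2}(n_2)$. For real $\alpha$ and $t$ mod $c_3$ define
\begin{align*}
u_{\alpha,t}(n_3)&=\sum_{\substack{c_1m_1\equiv t\ (c_3)\\c_1m_1\equiv-c_3m_3\ (c_2)}}G_1(m_1)\,e(\alpha c_1m_1/C),\\
v_{\alpha,t}(n_3)&=\sum_{\substack{c_2m_2\equiv-t\ (c_3)\\c_2m_2\equiv-c_3m_3\ (c_1)}}G_2(m_2)\,e(\alpha c_2m_2/C).
\end{align*}
These functions of $n_3=r_3+d_3m_3$ have periods $d_3|c_2|$ and $d_3|c_1|$. The four congruences hold for some $t$ exactly when $C\mid c_1m_1+c_2m_2+c_3m_3$. Hence $\Sigma(\Lambda,\Lambda-\Lambda_3)$ equals
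\[
\sum_{t\bmod c_3}\int_0^1\sum_{\substack{n_3\le P\\n_3\equiv r_3\ (d_3)}}
(\Lambda-\Lambda_3)(n_3)\,e(\alpha c_3m_3/C)\,u_{\alpha,t}(n_3)v_{\alpha,t}(n_3)\,d\alpha .
\]
In $u_{\alpha,t}(n_3)$ the variable $m_1$ runs through one class mod $c_2c_3$, so the frequencies $c_1m_1/C$ differ by integers. By Parseval's identity
\[
\sum_t\int_0^1\|u_{\alpha,t}\|_2^2\,d\alpha=\frac1{|c_2|}\sum_{m_1}|G_1(m_1)|^2\ll\frac Y{|c_1c_2|}.
\]
The same bound, with $\lap$, holds for $v_{\alpha,t}$. Theorem~\ref{C} and Cauchy's inequality now give
\begin{equation}\label{s2}
\Sigma(\Lambda,\Lambda-\Lambda_3)\lap\frac Y{|c_3|}R_3^{-1/48}\frac Y{|c_1c_2|}=\Omega R_3^{-1/48}.
\end{equation}

\medskip\noindent{\it Step 3. The second variable.}
The function $\Lambda_3(n_3)$ is a combination of phases $e(\beta n_3)$ whose coefficients have total modulus $\lap R_3$. On the solutions \eqref{par} each phase is a unimodular multiple of $e(\beta_1m_1+\beta_2n_2)$, with real $\beta_1,\beta_2$. Summing over $m_1$ we obtain the function
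\[
u(n_2)=\sum_{c_1m_1\equiv-c_2m_2\ (c_3)}G_1(m_1)e(\beta_1m_1)\ll\frac Y{|c_1c_3|},
\]
of period $d_2|c_3|$. Theorem~\ref{C} with $v=1$ and $y=P_2,2P_2$ yields
\begin{equation}\label{s3}
\Sigma(\Lambda-\Lambda_2,\Lambda_3)\lap\Omega R_3R_2^{-1/48}\le\Omega R_3^{-1}.
\end{equation}

\medskip\noindent{\it Step 4. The main term.}
Fix $n=n_1\in\mathcal N$. The solutions of $e_2n_2+e_3n_3=b_n$ with $n_2\in I_2$ are
\[
n_2=n_2^0+e_3t,\qquad n_3=n_3^0-e_2t ,
\]
where $t$ runs over an interval of length $T=P_2/|e_3|\ge Y/|c_2c_3|\ge X^{1/3}$. Let $\rho(k,k')$ be the mean value of $g_k(n_2)g_{k'}(n_3)$ in $t$. Expanding into divisibility conditions we get
\[
\sum_t\Lambda_2(n_2)\Lambda_3(n_3)-T\sum_{k,k'}\rho(k,k')\lap R_2R_3 .
\]
The pairs $(k,k')$ occurring here include all squarefree $k,k'\le R_3$.

The function $\rho$ is multiplicative. Since $e_2,e_3,b_n$ are pairwise coprime, exactly one of $\rho(p,1)$, $\rho(1,p)$, $\rho(p,p)$ is non-zero. Its value is
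\[
\rho_p=\frac1{p-1}\quad\text{if }p\mid b_ne_2e_3,\qquad
\rho_p=-\frac1{(p-1)^2}\quad\text{otherwise}.
\]
The sum over all squarefree pairs is therefore $\prod_p(1+\rho_p)$, which exceeds $1$ because $b_ne_2e_3$ is even. The missing pairs contribute at most
\[
R_3^{-1/2}\prod_p\bigl(1+p^{1/2}|\rho_p|\bigr)\lap R_3^{-1/2}
\]
in modulus, as $0<|b_ne_2e_3|\ll X^2$. Consequently
\begin{equation}\label{s4}
\Sigma(\Lambda_2,\Lambda_3)\ge\frac{|\mathcal N|\,Y}{2|c_2c_3|}.
\end{equation}

From \eqref{s1}--\eqref{s4} we obtain $|\mathcal N|\lap R_3^{-1/48}Y/|c_1|$. Since $Y/|c_1|\le P_1/d_1$, this proves Theorem~\ref{D}.

\medskip
For Theorem~\ref{E} choose $r$ with $a_1r\equiv b\pmod{d_1}$, so that $(r,d_1)=1$. For $n=r+d_1m$ we have $b_n=b_r-a_1m$. Call a prime \emph{critical} if it divides all but one of $e_2,\dots,e_s$. Then $n$ is good provided that
\begin{equation}\label{parity}
b_n\equiv e_2+\dots+e_s\pmod2
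\end{equation}
and no odd critical prime divides $b_n$. (If $2$ is critical, \eqref{parity} makes $b_n$ odd.)

A critical prime dividing $a_1$ divides some $d_j$. It then divides neither $b$ nor $b-a_1n$, and imposes no condition. Any other odd critical prime $\varpi$ excludes one class of $m$ mod $\varpi$. The condition $\varpi\nmid n$ excludes at most one class, so for each odd $\varpi$ some class meets both requirements. We can also satisfy \eqref{parity} with $n$ odd. If $d_1$ is odd, every odd $n$ does so, by \eqref{adm}. If $d_1$ is even, then $n$ and $a_1$ are odd, and one parity of $m$ does so.

Let $z=\log x/\sqrt{\log\log x}$ and $W=\prod_{\varpi\le z}\varpi=x^{o(1)}$. We have found a reduced class of $n$ mod $d_1W$ which satisfies the conditions at all $\varpi\le z$. By \eqref{lin}, used with $\ve/2$, it contains
\[
\gg\Pi:=\frac x{\varphi(d_1W)\log x}\ge\frac{x^{1-o(1)}}{d_1}
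\]
primes of $(x,2x]$. There are at most $s\log x/\log z=o(z)$ critical primes $\varpi>z$, and each excludes at most one class mod $d_1W\varpi$. Note that $d_1\le x^{1/2}$. By the Brun--Titchmarsh inequality those with $\varpi\le x^{1/4}$ remove $\ll\Pi\sum1/\varpi=o(\Pi)$ primes. There are at most $4s$ larger ones, and they remove $O(x^{3/4}/d_1)=o(\Pi)$ integers. Theorem~\ref{E} follows.

\section{Proof of Theorems 1 and 2}

Let $L\ge2$ be a Linnik exponent and put $B=L+1+\ve$. We prove properties (i) and (ii) of Section~1 by induction on $s$. For $s=3$ we arrange that $d_1\ge d_2\ge d_3$ and distinguish two cases.

\smallskip\noindent{\it Case 1. The signs are mixed.}
Multiplying the equation by $-1$ if necessary, we have $a_3>0$ and $a_i<0$ for some $i\in\{1,2\}$. With a large constant $C_0$ we take
\[
X=|b|+C_0A^B,\qquad P_i=4X/|a_i|,\qquad P_{3-i}=X/|a_{3-i}| .
\]
On $I_1\times I_2$ we have $b-a_1x_1-a_2x_2>-X+4X-2X>0$.

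\smallskip\noindent{\it Case 2. All $a_j$ are positive and $b\ge5C_0A^B$.}
We take $X=b/5$ and $P_j=X/a_j$. Then $b-a_1x_1-a_2x_2\ge X$ on $I_1\times I_2$.

\smallskip
In both cases Theorem~\ref{D} applies, and $C_0A^{L+\ve}\le P_1\le4X$. By Theorem~\ref{E} the interval $I_1$ contains at least $P_1^{1-o(1)}/d_1$ good primes. For large $C_0$ this exceeds $|\mathcal N|$. Hence \eqref{eq} has a solution in primes with $|a_j|p_j\le30X$.

Now let $s\ge4$. If the signs are mixed, we number the variables so that the signs of $a_2,\dots,a_s$ are still mixed. Theorem~\ref{E} provides a good prime $p_1\ll A^{L+\ve}$. Let $A'$ be the quantity $A$ for the equation \eqref{red} with $n=p_1$. Then
\[
A'\le\max(2,A/d_1),\qquad d_1A'^{\,B}\ll A^B,\qquad d_1b_{p_1}=b+O(A^B).
\]
Thus (i) and (ii) for \eqref{red} imply (i) and (ii) for \eqref{eq}, with a larger constant. Since $\ve$ is arbitrary, $\mathcal B_s\le L+1$.

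For the converse let $(r,q)=1$ and take
\[
a_1=q+1,\qquad a_2=-q,\qquad a_3=\dots=a_s=q .
\]
Choose $b\equiv r\pmod q$ with $0<b\le2q$ and $b\equiv\sum a_j\pmod2$. For even $q$ the parity condition holds automatically. The equation is admissible, so it has a solution with $(q+1)p_1\ll q^{\mathcal B_s+\ve}+q$. Here $p_1\equiv r\pmod q$. The class $r=1$ shows that $\mathcal B_s\ge2$, and therefore $p_1\ll q^{\mathcal B_s-1+\ve}$. This proves Theorem~\ref{t2}.

\medskip\noindent{\bf Remark.}
For $s=3$ we used only $X\ge A^{3+\ve}$ and $X/A\ge d_1^{L+\ve}$. So $A^B$ may be replaced in (i) and (ii) by $A^{1+\ve}(A^2+\max_jd_j^{\,L})$.

\medskip
It remains to check that $7/3$ is a Linnik exponent. Let $x\ge q^{7/3+\ve}$, and fix a smooth non-zero function $f$ supported in $[1,2]$ with $0\le f\le1$. The explicit formula gives
\[
\varphi(q)\sum_{n\equiv r\ (q)}\Lambda(n)f\Bigl(\frac nx\Bigr)
=x\int_1^2f(t)\,dt+O\Bigl(\sum_{\chi\bmod q}\sum_{\beta+i\gamma}\frac{x^\beta}{(1+|\gamma|)^5}+q\log^2x\Bigr),
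\]
where $\beta+i\gamma$ runs over the non-trivial zeros. By Theorems~\ref{A} and \ref{B} and the symmetry of the zeros, the double sum is at most
\[
x^{o(1)}\max_{1/2\le\sigma\le7/8}x^\sigma q^{7(1-\sigma)/3}
=x^{1+o(1)}\bigl(q^{7/3}/x\bigr)^{1/8}=o(x).
\]
Proper prime powers contribute $O(qx^{1/2})=o(x)$ to the left-hand side. Hence \eqref{lin} holds with $L=7/3$, and Theorem~\ref{t1} follows from Theorem~\ref{t2}.

\end{document}
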